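\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\spec}{Sp}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ind}{Index}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\mathfrak d}\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\BDI}{\mathrm{BDI}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
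\newcommand{\avg}[1]{\langle #1\rangle}

\title{\bf A short proof of the deformed-cut index theorems for topological Anderson insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}\noindent
Disorder can turn a trivial insulator into a topological one, while rare regions fill the gap of the effective medium with spectrum. Bal recently showed that an interface index survives along cuts that avoid these regions, and that it is almost surely the bulk-difference invariant of the Born approximation. His two theorems cover first-order alloys and second-order systems with critical scalar disorder. We give a short proof of both, with the same hypotheses, rare regions and cuts. One linear corrector and integrations by parts compare the random and homogenized operators outside the rare regions. One slowly varying cutoff then shows that the projections defining the two indices are at distance less than one. The argument needs no surgery, Combes--Thomas estimate, Helffer--Sj\"ostrand formula, corrector hierarchy, exponential transform or paraproduct. It also shows that the cut need only avoid the rare regions by a distance independent of the scale of the disorder.
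\end{abstract}

\noindent\textbf{Keywords:} Topological Anderson insulator; homogenization; Fredholm index; random alloys; pseudo-gap.

\medskip\noindent\textbf{MSC codes:} 35B27, 35Q41, 47A53, 47B80, 82B44.

\section{Introduction}\label{sec:intro}

This paper concerns the interface between a clean and a disordered insulator in two dimensions. For elliptic Hamiltonians with gapped bulks, the net transport along an interface is the index of a Toeplitz operator, and it is determined by the two bulk symbols \cite{Bal19,Bal22,QB}. Disorder may change this index \cite{LCJS}. The usual explanation is that it shifts the bulk operator by a constant matrix, given by the Born approximation \cite{GWATB}.

On the whole plane, this picture fails in rare regions, which typically close the gap. Bal \cite{Bal26} resolves the difficulty by deforming the cut that defines the Toeplitz operator. His main results, Theorems 2.13 and 2.14 of \cite{Bal26}, state that for disorder oscillating at a small scale $\eps$, cuts avoiding the rare regions exist almost surely (a.s.), and that the index along each of them is the one predicted by the Born approximation.

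The proof in \cite{Bal26} removes the rare regions by surgery. The modified operator is homogenized in norm-resolvent sense, by a hierarchy of correctors at order one and by an exponential transform and paraproducts at order two. Its bulk is shown to be gapped and its resolvent to decay exponentially. A robustness theorem then restores the rare regions, with an error that grows like the cube of the potential.

We compare the original operator directly with the homogenized one, using three observations. First, both indices are determined by a projection of the form $U\tilde\Pi U^*$, where $U$ is a unitary function of the Hamiltonian and $\tilde\Pi$ projects on one side of the cut. Near a rare region $\tilde\Pi$ is constant, so it nearly commutes with $U$ there, whatever the potential. The two projections are therefore close in norm as soon as the operators are close away from the rare regions. Second, a weak form of closeness suffices, and the first corrector alone provides it. Third, the critical potential is a divergence $\nabla\cdot BZ$ up to a small term, and $|Z|^2$ is form-bounded away from the rare regions. This gives an $H^1$ estimate uniform in $\eps$, and it controls the product of the potential with the corrector.

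\medskip\noindent{\bf Related work and outline.} The statements, the rare regions, the first correctors and the factorization through a relative unitary are those of \cite{Bal26}, the only earlier proof we know of. No result established there is used below. Like \cite{Bal26}, we quote the bulk-edge correspondence for the smooth deterministic limit (Proposition~\ref{prop:BEC}), concentration inequalities and textbook Fourier analysis. The other results of \cite{Bal26}, such as its periodic theory and its convergence rates, are not treated here.

Several of our tools are classical. Testing against a corrected function is the method of Murat and Tartar \cite{MT}, and Borisov \cite{Bor} relates norm-resolvent convergence to bilinear estimates on the perturbation. Form bounds for potentials in divergence form are characterized in \cite{MV}. For the regularized Dirac operator, \cite{BD} obtains $H^1$ bounds with a constant matrix multiplier, as we do; see \cite{DGJ} for another approach to that model. The role of $|Z|^2$ and the moment method for its H\"older norms come from work on the continuum Anderson model \cite{HL,MO}. Indices of pairs of projections are studied in \cite{ASS}, and the independence of edge indices from the partition in \cite{LT}. The cuts are obtained by path counting \cite{Grim}, as a variant of the percolation argument of \cite{Bal26}.

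Section~\ref{sec:setting} states the two theorems. Section~\ref{sec:cuts} contains the index argument and the construction of cuts, which are common to both. Sections~\ref{sec:first} and~\ref{sec:crit} treat orders one and two, and appendix~\ref{app:proba} bounds the probability of a rare region at criticality.

\section{Setting and main results}\label{sec:setting}

This section recalls the objects of \cite{Bal26}, including the exact definition of the rare regions, and states the results.

\paragraph{Notation.} We set $D=-i\nabla$, $\avg x=(1+|x|^2)^{1/2}$, $f^\eps(x)=f(x/\eps)$ and $\hat f(p)=\int f(y)e^{-2\pi ip\cdot y}dy$. Operators act on $L^2(\R^2;\C^N)$, with norm $\|\cdot\|$ and inner product $\ip uv=\int u^*v$. A \emph{potential} is a bounded measurable function with values in the Hermitian matrices $\Herm(N)$. For a set $\cU$, let $\cU_s=\{x:\dist(x,\cU)\le s\}$. A \emph{unit box} is $Q=m+[0,1)^2$ with $m\in\Z^2$. Its center is $c_Q$, and $Q^*=m+[-1,2]^2$. Constants $C,c$ never depend on $\eps$ or on the configuration of the disorder.

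\medskip\noindent\textbf{(i) Interface index.} Let $P=P(D)$ be a constant-coefficient system of order $k\in\{1,2\}$ whose symbol is Hermitian and whose principal symbol is invertible for $\xi\ne0$. For any potential $V$, the operator $H=P+V$ is self-adjoint on $H^k$, and
\begin{equation}\label{eq:ell}
\|(H-i)^{-1}\|_{L^2\to H^k}\le C(P,\|V\|_\infty).
\end{equation}
Fix $g>0$ and a smooth non-decreasing $\varphi$, equal to $0$ below $-g/4$ and to $1$ above $g/4$. Fix a smooth real envelope $\rho=\rho(x_2)$, equal to $1$ for $x_2\le-1$ and to $0$ for $x_2\ge1$. Put
\[
U(H)=e^{2\pi i\varphi(H)},\qquad \Pi=\one_{\{x_1\ge0\}},\qquad T(H)=\Pi U(H)\Pi+I-\Pi .
\]
If $\Pi_-(\xi)$ and $\Pi_+(\xi)$ are the negative spectral projectors of $P(\xi)+M$ and $P(\xi)$, the \emph{bulk-difference invariant} is
\[
\BDI(P+M,P)=\frac i{2\pi}\int_{\R^2}\tr\bigl(\Pi_-[\partial_1\Pi_-,\partial_2\Pi_-]-\Pi_+[\partial_1\Pi_+,\partial_2\Pi_+]\bigr)\,d\xi .
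\]
\begin{proposition}[Bulk-edge correspondence \cite{Bal19,Bal22,QB}]\label{prop:BEC}
Let $M\in\Herm(N)$ be constant. If $P$ and $P+M$ have no spectrum in $(-g,g)$, then $T(P+\rho^2M)$ is Fredholm with index $\BDI(P+M,P)$.
\end{proposition}
\noindent The index is identified with the interface current in \cite{Bal19,Bal22}. The current is computed from the bulk symbols in \cite[Cor.~2.4]{QB}, and the result is written in the above form in \cite[\S3]{Bal22}.

\medskip\noindent\textbf{(ii) Alloys and deformed cuts.} The random operator is $H^\eps=P+\rho\tilde V$, where $\tilde V$ is a multiple of $W^\eps$ and
\[
W=\sum_{m\in\Z^2}\omega_m\,w(\cdot-m),\qquad w\in C_c^\infty(\R^2;\Herm(N)).
\]
The couplings $\omega_m$ are i.i.d.\ with values in $[-\kappa_+,\kappa_+]$. A \emph{configuration} is any element of $[-\kappa_+,\kappa_+]^{\Z^2}$.

A \emph{cut} is a measurable partition $\R^2=\cL\cup\cR$ such that, in each horizontal strip $\{|x_2|\le X\}$, the sets $\cR$ and $\{x_1\ge0\}$ differ by a bounded set. We write
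\[
\tilde\Pi=\one_\cR,\qquad \tilde T(H)=\tilde\Pi U(H)\tilde\Pi+I-\tilde\Pi .
\]
The cut \emph{avoids $\cU$ at distance $L$} if every open ball of radius $L$ centered in $\cU$ lies in $\cL$ or in $\cR$. By the triangle inequality,
\begin{equation}\label{eq:avoid}
\text{a cut that avoids $\cU$ at distance $L+s$ avoids $\cU_s$ at distance $L$.}
\end{equation}
Each of the two models below comes with an exponent $p_0\in(0,1]$ and a random set $\cU_\omega$ of rare regions. We fix
\[
r=\eps^{-\nu_r},\qquad\dd=\eps^{-\nu_\dd},\qquad0<\nu_r<\nu_\dd<p_0/2 ,
\]
and call a cut \emph{admissible} if it avoids $(\cU_\omega)_{3r}$ at distance $\dd/2$.

\medskip\noindent\textbf{(iii) First-order alloys.} Let $P=\gamma(D)+\Gamma$ with $\gamma(\xi)=\xi_1\gamma_1+\xi_2\gamma_2$, let $\tilde V=\eps^{-1/2}W^\eps$, and assume $\int w=\int y_1w=\int y_2w=0$. With $G(p)=-\gamma(2\pi p)^{-1}$, the Born matrix is
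\begin{equation}\label{eq:Born}
M_{\rm Born}=\Var(\omega_0)\int_{\R^2}\hat w(p)^*G(p)\hat w(p)\,dp+(\EE\omega_0)^2\sum_{n\in\Z^2\setminus0}\hat w(n)^*G(n)\hat w(n).
\end{equation}
Let $K\ge0$ be a Schwartz function of integral one with $\hat K$ compactly supported. Put $\varpi=\eps^{1/4}$ and $K_\varpi=\varpi^2K(\varpi\,\cdot)$. Define $\chi_w$ by $\hat\chi_w=G\hat w$, and set
\[
\chi=\sum_m\omega_m\chi_w(\cdot-m),\qquad\Xi=W\chi,\qquad M_\omega=K_\varpi*\tfrac12(\Xi+\Xi^*).
\]
A \emph{mesobox} is a square $Q'$ of the grid $\eps^{3/4}\Z^2$. Let $M^{\rm tr}_{Q'}$ be $M_\omega$ computed after setting $\omega_m=0$ whenever $\dist(\eps m,Q')>r$. Given $\bar r>0$, the mesobox is \emph{bad} if $|M^{\rm tr}_{Q'}-M_{\rm Born}|>\bar r/4$ at some point of $\eps^{-1}Q'$. Here $\cU_\omega$ is the union of the bad mesoboxes, and $p_0=1$.

\begin{theorem}[First-order alloys]\label{thm:first}
Assume $\dist(0,\spec P)\ge g$ and $\dist(0,\spec(P+M_{\rm Born}))\ge g+\bar r$. There are $\eps_0,L_*>0$ such that, for $0<\eps\le\eps_0$:
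\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item admissible cuts exist a.s.;
\item for every configuration and every cut avoiding $\cU_\omega$ at distance $L_*$, in particular for every admissible cut, $\tilde T(H^\eps)$ is Fredholm with index $\BDI(P+M_{\rm Born},P)$.
\end{enumerate}
\end{theorem}

\noindent\textbf{(iv) Scalar alloys at criticality.} Let $P=A\,q(D)+P_1(D)+P_0$. Here $A\in\Herm(N)$ is invertible and may be indefinite, $q(\xi)=\xi\cdot B\xi=|\xi|_B^2$ with $B$ real, symmetric and positive definite, $P_1$ is linear in $\xi$, and $P_0$ is constant. Let $w$ be real and scalar, $\EE\omega_0=0$ and $s_0=\EE\omega_0^2\,(\int w)^2>0$. For $\ell>0$, set
\[
\tilde V=\lambda\,\eps^{-1}W^\eps,\quad\lambda^2=\frac\ell{\log(1/\eps)},\qquad c_0=\frac{\ell s_0}{(2\pi)^2}\int_{\mathbb S^1}\frac{de}{q(e)},\qquad M_{\rm crit}=-c_0A^{-1}.
\]
Let $\chi_0\in C_c^\infty(\R^2;\R)$ be radial and equal to $1$ near $0$. Define
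\[
\tilde V_{\rm low}=\chi_0(D)\tilde V,\qquad Y=-q(D)^{-1}(1-\chi_0(D))\tilde V,\qquad Z=\nabla Y,\qquad\cW=|Z|_B^2-c_\eps ,
\]
where $c_\eps$ is the average of $\EE|Z|_B^2$ over $[0,\eps)^2$. Fix $\kappa\in(0,\frac14)$ and a smooth partition of unity $\psi_Q=\psi(\cdot-c_Q)\ge0$ with $\supp\psi_Q\subset Q^*$. With the Littlewood--Paley blocks $\Delta_j$, $j\ge-1$, of \cite[\S2.2]{BCD}, let $\|f\|_{C^{-\kappa}}=\sup_j2^{-j\kappa}\|\Delta_jf\|_\infty$, and
\[
\delta_Q=\|Y\|_{L^\infty(Q^*)}+\|\tilde V_{\rm low}\|_{L^\infty(Q^*)}+\|\psi_QZ\|_{C^{-\kappa}}+\|\psi_Q\cW\|_{C^{-\kappa}},\qquad N_Q=\|Z\|_{L^\infty(Q^*)} .
\]
Let $\delta_Q^{\rm tr}$ and $N_Q^{\rm tr}$ be these quantities computed, with the same $c_\eps$, after setting $\omega_m=0$ whenever $|\eps m-c_Q|>r$. Given thresholds $\delta_*$ and $C_1$, the box $Q$ is \emph{bad} if $\delta^{\rm tr}_Q>\delta_*/2$ or $N^{\rm tr}_Q>\frac12C_1\sqrt{\log(1/\eps)}$. Now $\cU_\omega$ is the union of the bad unit boxes, and $p_0=\min(c_*\delta_*^2/\ell,1)$, with $c_*>0$ the constant of Lemma~\ref{lem:prob}.

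\begin{theorem}[Critical alloys]\label{thm:crit}
Assume that $P$ and $P+M_{\rm crit}$ have no spectrum in $(-g,g)$. Fix any sufficiently small $\delta_*>0$ and any sufficiently large $C_1\le\infty$. Then the conclusions of Theorem~\ref{thm:first} hold with $M_{\rm crit}$ in place of $M_{\rm Born}$.
\end{theorem}
\noindent Restricted to admissible cuts, these are Theorems 2.13 and 2.14 of \cite{Bal26}. The quantities $N_Q$ and $\|\psi_QZ\|_{C^{-\kappa}}$ play no role in our proof of (b). We keep them so that the admissible cuts are those of \cite{Bal26}.

\section{The index along deformed cuts}\label{sec:cuts}

This section reduces part (b) of both theorems to two local estimates, and part (a) to a probability bound for a single unit box.

\paragraph{An intertwining inequality.} For self-adjoint $H,H'$, we write $R=(H-i)^{-1}$ and $R'=(H'-i)^{-1}$.
\begin{lemma}\label{lem:cayley}
There is $C_\varphi$, depending only on $\varphi$, such that $\|U(H)\theta-\theta U(H')\|\le C_\varphi\|R\theta-\theta R'\|$ for every bounded operator $\theta$.
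\end{lemma}
\begin{proof}
The Cayley transforms $\mathsf K=I+2iR$ and $\mathsf K'=I+2iR'$ are unitary. By telescoping, $\|\mathsf K^n\theta-\theta\mathsf K'^n\|\le2|n|\,\|R\theta-\theta R'\|$ for all $n\in\Z$. Since $e^{2\pi i\varphi}=1$ outside a compact set, $U(H)=F(\mathsf K)$ and $U(H')=F(\mathsf K')$ for a smooth function $F(z)=\sum_nF_nz^n$ on the unit circle. Take $C_\varphi=2\sum_n|nF_n|$.
\end{proof}

For $L\ge1$, call a smooth function $\theta:\R^2\to[0,1]$ \emph{$L$-slow} if its first and second derivatives are bounded by a universal constant times $1/L$. Then $[\theta,P]$ is a differential operator of order $k-1$, with coefficients of size $O(1/L)$ supported in $\supp\nabla\theta$. For $H=P+V$ and $H'=P+V'$,
\begin{equation}\label{eq:res}
R\theta-\theta R'=R\,[\theta,P]\,R'-R\,(V-V')\theta\,R' .
\end{equation}
With \eqref{eq:ell} and Lemma~\ref{lem:cayley}, this gives
\begin{equation}\label{eq:slow}
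\|U(H)\theta-\theta U(H')\|\le C(P,\varphi,\|V'\|_\infty)/L\qquad\text{if }(V-V')\theta=0 .
\end{equation}

\paragraph{The homogenized operator.} We allow the effective matrix to vary within the margin of the gap.
\begin{lemma}\label{lem:model}
Let $M\in\Herm(N)$ and let $M_\circ$ be a potential, with $\dist(0,\spec P)\ge g$ and $\dist(0,\spec(P+M))\ge g+\|M_\circ-M\|_\infty$. Let $H^0=P+\rho^2M_\circ$. For every cut, $[U(H^0),\tilde\Pi]$ is compact and $\tilde T(H^0)$ is Fredholm with index $\BDI(P+M,P)$.
\end{lemma}
\begin{proof}
Let $S=U(H^0)-I$, and let $\vartheta:\R\to[0,1]$ be smooth, with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. The operators $H_+=P$ and $H_-=P+M_\circ$ have no spectrum in $(-g,g)$, so $U(H_\pm)=I$. Hence \eqref{eq:slow}, with $H'=H_\pm$ and $\theta_\pm=\vartheta(\pm x_2/L)$, gives $\|S\theta_\pm\|\le C/L$.

Let $b$ be a bounded real function that vanishes, in each horizontal strip, outside a bounded set. Then $(1-\theta_+-\theta_-)b$ has bounded support. Since $S^*$ maps $L^2$ boundedly into $H^k$, Rellich's theorem shows that $S(1-\theta_+-\theta_-)b$ is compact. Letting $L\to\infty$, we see that $Sb$ is compact. So is $bS$, because $S^*=-U(H^0)^*S$.

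Take $b=\tilde\Pi-\vartheta(x_1/L)$. As $\|[S,\vartheta(x_1/L)]\|\le C/L$ by \eqref{eq:slow}, the commutator $[S,\tilde\Pi]$ is a norm limit of compact operators. Thus $\tilde T(H^0)$ is unitary modulo compact operators, hence Fredholm. Taking $b=\tilde\Pi-\Pi$ shows that $\tilde T(H^0)-T(H^0)=bS\tilde\Pi+\Pi Sb$ is compact.

All of this applies to $M+s(M_\circ-M)$ for $s\in[0,1]$. The corresponding operators $T$ are norm continuous in $s$, by Lemma~\ref{lem:cayley} with $\theta=1$. Their index is therefore constant, and Proposition~\ref{prop:BEC} computes it at $s=0$.
\end{proof}

\paragraph{Transfer of the index.} Let $H^0=P+V^0$, $V^0=\rho^2M_\circ$, be as in Lemma~\ref{lem:model}, and let $H=P+V$ with $V$ any potential. Write $\|u\|_H=(\|u\|^2+\|Hu\|^2)^{1/2}=\|(H\pm i)u\|$. For an open set $\Omega$ and constants $C_0,\eta$, consider the conditions
\begin{enumerate}[label=\textup{[L\arabic*]},leftmargin=*,nosep]
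\item $\|u\|_{H^{k-1}(\Omega)}\le C_0\|u\|_H$ for all $u\in H^k$;
\item $|\ip u{(V-V^0)v}|\le\eta\,\|u\|_H\|v\|_{H^k}$ for all $u,v\in H^k$ with $\supp v\subset\Omega$.
\end{enumerate}
\begin{theorem}[Transfer]\label{thm:transfer}
There are $\eta_0,L_0>0$, depending only on $P$, $\varphi$, $C_0$ and a bound on $\|V^0\|_\infty$, with the following property. If \textup{[L1]--[L2]} hold with $\eta\le\eta_0$ and a cut avoids $\Omega^c$ at distance $L_0$, then $\tilde T(H)$ is Fredholm with index $\BDI(P+M,P)$.
\end{theorem}
\noindent The size of $V$ does not enter, and nothing is assumed about the spectrum of $H$.
\begin{proof}
Write $U=U(H)$, $U_0=U(H^0)$ and $R^0=(H^0-i)^{-1}$. Suppose that the cut avoids $\Omega^c$ at distance $L\ge1$.

\emph{Step 1: splitting the cut.} Let $\theta$ be the indicator of $\{\dist(\cdot,\Omega^c)>L/2\}$, mollified at scale $L/4$. It is $L$-slow, supported in $\Omega$, and equal to $1$ where $\dist(\cdot,\Omega^c)\ge3L/4$. On the open set $\{\dist(\cdot,\Omega^c)<L\}$, the function $\tilde\Pi$ is locally constant. Hence
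\[
\tilde\Pi=\theta\tilde\Pi+h,\qquad\text{where }h=(1-\theta)\tilde\Pi\text{ is $L$-slow and }\supp\nabla h\subset\Omega .
\]

\emph{Step 2: two nearby projections.} By \eqref{eq:slow}, $\|[U_0,h]\|+\|[U_0,\theta]\|\le C/L$. By [L1], $\|[h,P]R\|\le C/L$, so \eqref{eq:res} and Lemma~\ref{lem:cayley} give $\|[U,h]\|\le C/L$. Next, [L2] with $u=R^*f'$ and $v=\theta R^0f$ gives $\|R(V-V^0)\theta R^0\|\le C\eta$. By \eqref{eq:res} and Lemma~\ref{lem:cayley} again, $\|U\theta-\theta U_0\|\le C(\eta+1/L)$, and so $\|(U-U_0)\theta\|\le C(\eta+1/L)$. Now
\[
U\tilde\Pi U^*-U_0\tilde\Pi U_0^*=(U-U_0)\theta\tilde\Pi\,U^*+U_0\,\tilde\Pi\theta(U-U_0)^*+[U,h]U^*-[U_0,h]U_0^* .
\]
For $\eta\le\eta_0$ small and $L=L_0$ large, it follows that
\begin{equation}\label{eq:close}
\|U\tilde\Pi U^*-U_0\tilde\Pi U_0^*\|<1 .
\end{equation}

\emph{Step 3: the index.} Let $U_1=U_0^*U$ and $J=\tilde\Pi U_1\tilde\Pi+I-\tilde\Pi$. We have
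\[
JJ^*=I+\tilde\Pi(U_1\tilde\Pi U_1^*-\tilde\Pi)\tilde\Pi,\qquad J^*J=I+\tilde\Pi(U_1^*\tilde\Pi U_1-\tilde\Pi)\tilde\Pi .
\]
Both differences in parentheses have the same norm as the operator in \eqref{eq:close}, so $J$ is invertible. Finally,
\[
\tilde T(H)-\tilde T(H^0)J=\tilde\Pi U_0(I-\tilde\Pi)U_1\tilde\Pi
\]
is compact by Lemma~\ref{lem:model}. Thus $\tilde T(H)$ is Fredholm with the index of $\tilde T(H^0)$.
\end{proof}

\paragraph{Existence of admissible cuts.}
\begin{lemma}\label{lem:cuts}
Suppose that, for every unit box $Q$, the event $\{Q\cap\cU_\omega\ne\emptyset\}$ has probability at most $C\eps^{p_0}$ and is determined by the $\omega_m$ with $|\eps m-c_Q|\le2r$. Then, for $\eps$ small, admissible cuts exist a.s.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the union of the open balls of radius $\dd$ centered in $\cU_\omega$. Let $\cR$ be the union of $\{x_1\ge0\}$ and of the connected components of $\mathcal N$ that meet the axis $\{x_1=0\}$, and let $\cL=\cR^c$. Each component of $\mathcal N$ lies in $\cL$ or in $\cR$, so this partition avoids $\cU_\omega$ at distance $\dd$. By \eqref{eq:avoid}, it avoids $(\cU_\omega)_{3r}$ at distance $\dd/2$ once $3r\le\dd/2$. It remains to check that it is a.s.\ a cut.

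Tile the plane by the squares $\dd(n+[0,1)^2)$, $n\in\Z^2$. Mark a square if some unit box within distance $\dd$ of it meets $\cU_\omega$. Every square meeting $\mathcal N$ is marked. A square is marked with probability at most $p'=C\dd^2\eps^{p_0}$, which tends to $0$ with $\eps$, and this event depends only on the couplings located within distance $2\dd$ of it. Any $j$ distinct squares include at least $j/121$ whose indices are at mutual $\ell^\infty$-distance at least $6$, and the marks of these are independent.

If a square with $n_1=-j<0$ meets $\cR$, a path in $\mathcal N$ joins it to the axis. It then starts a chain of $j$ distinct marked squares, each sharing a side or a corner with the next. This has probability at most $(8p'^{1/121})^j\le2^{-j}$ for $\eps$ small. A horizontal strip meets a bounded number of squares in each column. By the Borel--Cantelli lemma, a.s., each strip $\{|x_2|\le X\}$, $X\in\mathbb N$, meets $\cR\cap\{x_1<0\}$ in finitely many squares.
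\end{proof}

\section{First-order alloys}\label{sec:first}

This section proves Theorem~\ref{thm:first}. The corrector of one site is $\chi_w=E*w$, where $\hat E=G$. The kernel $E$ is homogeneous of degree $-1$ and smooth away from $0$ \cite[Thms.~7.1.16, 7.1.18]{Hor}. The moments of order $\le1$ of $w$ and of its derivatives vanish, so Taylor's formula gives
\begin{equation}\label{eq:decay}
|\partial^\alpha\chi_w(y)|\le C_\alpha\avg y^{-3}.
\end{equation}
Hence $W$, $\chi$ and $\Xi$ are bounded with all their derivatives, uniformly over configurations, and $\gamma(D)\chi=-W$.

\begin{lemma}[Comparison at order one]\label{lem:comp1}
Let $H=H^\eps$. For every configuration and all $u,v\in H^1$,
\[
|\ip u{(\rho\tilde V-\rho^2M_\omega^\eps)v}|\le C\eps^{1/4}\|u\|_H\|v\|_{H^1}.
\]
\end{lemma}
\begin{proof}
Let $X=\eps^{1/2}\chi^\eps$. Then $\gamma(D)X=-\tilde V$ and $\tilde VX=\Xi^\eps$, so that
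\[
H(X\rho v)=-\rho\tilde Vv+\rho^2\Xi^\eps v+\sum_j\gamma_jXD_j(\rho v)+\Gamma X\rho v .
\]
Pair this with $u$, and move $H$ onto $u$. Since $\|X\|_\infty\le C\eps^{1/2}$,
\begin{equation}\label{eq:step1}
|\ip u{(\rho\tilde V-\rho^2\Xi^\eps)v}|\le C\eps^{1/2}\|u\|_H\|v\|_{H^1}.
\end{equation}
It remains to replace $\Xi$ by $M_\omega$. Let $\Xi_{\rm h}=\frac12(\Xi+\Xi^*)$. From $W=W^*=i\sum_j\gamma_j\partial_j\chi$, we get $\Xi-\Xi^*=-i\sum_j\partial_j(\chi^*\gamma_j\chi)$. Together with the fundamental theorem of calculus for $\Xi_{\rm h}-K_\varpi*\Xi_{\rm h}$, this gives
\[
\Xi-M_\omega=\sum_j\partial_jF_j,\qquad F_j(y)=-\tfrac i2(\chi^*\gamma_j\chi)(y)+\int_{\R^2}\int_0^1z_jK_\varpi(z)\,\Xi_{\rm h}(y-tz)\,dt\,dz ,
\]
with $\|F_j\|_\infty\le C/\varpi$. An integration by parts yields
\[
|\ip u{\rho^2(\Xi-M_\omega)^\eps v}|\le C\eps\varpi^{-1}\|u\|_{H^1}\|v\|_{H^1}.
\]
By ellipticity and $\|\tilde V\|_\infty\le C\eps^{-1/2}$, we have $\|u\|_{H^1}\le C\eps^{-1/2}\|u\|_H$. Since $\eps^{1/2}\varpi^{-1}=\eps^{1/4}$, the lemma follows from \eqref{eq:step1}.
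\end{proof}

\begin{lemma}[Bad mesoboxes]\label{lem:meso}
For $\eps$ small, $|M^\eps_\omega-M_{\rm Born}|\le\bar r$ outside $\cU_\omega$, and the hypothesis of Lemma~\ref{lem:cuts} holds with $p_0=1$.
\end{lemma}
\begin{proof}
By \eqref{eq:decay} and the boundedness of $W$ and $\chi$, any two configurations satisfy
\[
|M_\omega(y)-M_{\omega'}(y)|\le\sum_mb_m\,|\omega_m-\omega'_m|,\qquad b_m=C\,(K_\varpi*\avg\cdot^{-3})(y-m).
\]
Here $b_m\le C\varpi^2$, $\sum_mb_m\le C$, and $\sum_{|m-y|>s}b_m\le C/(\varpi s)$ for $s\ge1$. With $s=r/\eps$, we find $|M_\omega-M^{\rm tr}_{Q'}|\le C\eps^{3/4}$ on $\eps^{-1}Q'$. This proves the first claim.

The function $\EE\Xi$ is $\Z^2$-periodic:
\[
\EE\Xi=\Var(\omega_0)\sum_m(w\chi_w)(\cdot-m)+(\EE\omega_0)^2\Bigl(\sum_mw(\cdot-m)\Bigr)\Bigl(\sum_m\chi_w(\cdot-m)\Bigr).
\]
By Parseval's identity and $\hat w(-p)=\hat w(p)^*$, its cell average is the Hermitian matrix \eqref{eq:Born}. For $\eps$ small, $\hat K_\varpi$ vanishes on $\Z^2\setminus0$, and therefore $\EE M_\omega(y)=M_{\rm Born}$ for every $y$.

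We use the bounded differences inequality \cite[Thm.~6.2]{BLM}: if a real function $f$ of independent variables changes by at most $a_m$ when the $m$-th variable changes, then $\PP(|f-\EE f|>t)\le2\exp(-2t^2/\sum a_m^2)$. It applies to the real and imaginary parts of the entries of $M_\omega(y)$, which are uniform limits of functions of finitely many couplings. As $\sum b_m^2\le C\varpi^2$,
\[
\PP\bigl(|M_\omega(y)-M_{\rm Born}|>\bar r/8\bigr)\le C\exp(-c\eps^{-1/2}).
\]
Moreover $|\nabla M_\omega|\le C\varpi$. So if $Q$ meets a bad mesobox and $\eps$ is small, this event occurs at one of the $O(\eps^{-2})$ points $y\in\Z^2$ with $|\eps y-c_Q|\le2$. The total probability is at most $\eps$. The dependence on the couplings is as required, by the definition of $M^{\rm tr}_{Q'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Part (a) follows from Lemmas~\ref{lem:meso} and~\ref{lem:cuts}. For (b), let $\Omega$ be the complement of the closure of $\cU_\omega$. Set $M_\circ=M^\eps_\omega$ on $\Omega$ and $M_\circ=M_{\rm Born}$ elsewhere. Then $\|M_\circ-M_{\rm Born}\|_\infty\le\bar r$, so $M_\circ$ is as in Lemma~\ref{lem:model} with $M=M_{\rm Born}$. Condition [L1] is trivial for $k=1$, and Lemma~\ref{lem:comp1} gives [L2] with $\eta=C\eps^{1/4}$. Theorem~\ref{thm:transfer} applies for $\eps$ small, with $L_*=L_0$. Admissible cuts are included once $\dd/2\ge L_*$.
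\end{proof}

\section{Proof of the result at criticality}\label{sec:crit}

This section proves Theorem~\ref{thm:crit}. For fixed $\eps$, the fields $\tilde V$, $\tilde V_{\rm low}$ and $Y$ are smooth with bounded derivatives. Since $\tilde V=\tilde V_{\rm low}+\nabla\cdot BZ$,
\begin{equation}\label{eq:ibp}
\int\tilde V\phi=\int\tilde V_{\rm low}\,\phi-\int BZ\cdot\nabla\phi\qquad\text{for }\phi\in W^{1,1}(\R^2).
\end{equation}

\begin{lemma}[Comparison at order two]\label{lem:comp2}
Let $\delta\in(0,1]$, and let $\Omega'$ be an open set such that
\begin{equation}\label{eq:good}
|Y|+|\tilde V_{\rm low}|\le\delta\ \text{ on }\Omega',\qquad\Bigl|\int\bigl(|Z|_B^2-c_0\bigr)\phi\Bigr|\le\delta\|\phi\|_{W^{1,1}}\ \text{ whenever }\supp\phi\subset\Omega' .
\end{equation}
Then \textup{[L1]--[L2]} hold for $H=H^\eps$ and $V^0=\rho^2M_{\rm crit}$ on $\Omega=\{\dist(\cdot,\Omega'^c)>2\}$, with $C_0=C$ and $\eta=C\delta$. The constant $C$ depends only on $(P,\rho,c_0)$.
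\end{lemma}
\begin{proof}
Taking $\phi=|f|^2$ in \eqref{eq:good} gives the form bound
\begin{equation}\label{eq:form}
\bigl\||Z|f\bigr\|^2\le C\|f\|\,\|f\|_{H^1}\qquad\text{for }f\in H^1\text{ supported in }\Omega' .
\end{equation}
Choose a smooth $\zeta:\R^2\to[0,1]$, equal to $1$ on $\Omega$ and supported in $\Omega'$, whose gradient is bounded by a universal constant. Let $u\in H^2$ and $a=\zeta u$.

\emph{Step 1: the energy estimate.} Pair $Hu$ with $A^{-1}\zeta^2u$. The principal part contributes
\[
\Re\ip{\zeta^2u}{q(D)u}=\int|\nabla a|_B^2-\int|\nabla\zeta|_B^2|u|^2 ,
\]
whatever the signature of $A$. The terms with $P_1$ and $P_0$ are at most $C\|u\|(\|u\|+\|a\|_{H^1})$. The potential contributes $\int\tilde V\phi$ with $\phi=\rho\,a^*A^{-1}a$. By \eqref{eq:ibp} and \eqref{eq:form}, this is at most $C\|u\|^2+C\|u\|^{1/2}\|a\|_{H^1}^{3/2}$ in modulus. Hence
\[
\|a\|_{H^1}^2\le C\bigl(\|u\|_H^2+\|u\|\,\|a\|_{H^1}+\|u\|^{1/2}\|a\|_{H^1}^{3/2}\bigr).
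\]
Young's inequality gives $\|a\|_{H^1}\le C\|u\|_H$, which implies [L1].

\emph{Step 2: the corrector.} Let $v\in H^2$ be supported in $\Omega$, and let $v_1=A^{-1}\rho v$. Since $q(D)Y=\tilde V_{\rm low}-\tilde V$, the Leibniz rule gives
\[
q(D)(Yv_1)=(\tilde V_{\rm low}-\tilde V)v_1-2\nabla\cdot(YB\nabla v_1)-Yq(D)v_1 .
\]
Therefore $H(Yv_1)=-\rho\tilde Vv+\rho\tilde VYv_1+\mathcal E$, where
\[
\mathcal E=\rho\tilde V_{\rm low}v-2A\,\nabla\cdot(YB\nabla v_1)-YA\,q(D)v_1+(P_1(D)+P_0)(Yv_1).
\]
The error $\mathcal E$ is supported in $\Omega$, and $\|\mathcal E\|_{H^{-1}}\le C\delta\|v\|_{H^2}$ by the first part of \eqref{eq:good}. We pair with $u$, and use $\ip u{\mathcal E}=\ip a{\mathcal E}$, Step 1, and $|\ip{Hu}{Yv_1}|\le C\delta\|Hu\|\|v\|$. The result is
\begin{equation}\label{eq:step2}
\Bigl|\ip u{\rho\tilde Vv}-\int\tilde VY\phi\Bigr|\le C\delta\|u\|_H\|v\|_{H^2},\qquad\text{where now }\phi=\rho^2a^*A^{-1}v .
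\end{equation}

\emph{Step 3: the Born term.} Apply \eqref{eq:ibp} to $Y\phi$:
\[
\int\tilde VY\phi=\int Y\bigl(\tilde V_{\rm low}\,\phi-BZ\cdot\nabla\phi\bigr)-\int\bigl(|Z|_B^2-c_0\bigr)\phi-c_0\int\phi .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:form} for $a$ and $v$,
\[
\|\phi\|_{W^{1,1}}+\int|Z||\nabla\phi|\le C\|a\|_{H^1}\|v\|_{H^1}.
\]
By \eqref{eq:good} and Step 1, the first two integrals are thus at most $C\delta\|u\|_H\|v\|_{H^1}$ in modulus. The last term is $\ip u{\rho^2M_{\rm crit}v}$. With \eqref{eq:step2}, this proves [L2].
\end{proof}

The probabilistic input is the following lemma, proved in appendix~\ref{app:proba}.
\begin{lemma}[Bad boxes]\label{lem:prob}
There are $c_*,C_*>0$ such that, for all $\delta_*\in(0,1]$, $C_1\in[C_*,\infty]$ and $\nu_r>0$, and for $\eps$ small: \textup{(i)} $|c_\eps-c_0|\le\delta_*$; \textup{(ii)} $\delta_Q\le\delta_*$ on every box $Q$ that is not bad; \textup{(iii)} each unit box is bad with probability at most $\eps^{c_*\delta_*^2/\ell}+C\eps$.
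\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Whether $Q$ is bad depends only on the $\omega_m$ with $|\eps m-c_Q|\le r$. Part (a) thus follows from Lemmas~\ref{lem:prob}(iii) and~\ref{lem:cuts}.

For (b), let $\Omega'$ be the complement of $(\cU_\omega)_2$. If $Q^*$ meets $\Omega'$, then $Q$ is not bad and $\delta_Q\le\delta_*$. Bernstein's inequality $\|\Delta_j\phi\|_{L^1}\le C2^{-j}\|\phi\|_{W^{1,1}}$ \cite[Lemma~2.1]{BCD} gives, for $f\in C_c^\infty$,
\[
\Bigl|\int f\phi\Bigr|\le\sum_{|j-j'|\le1}\|\Delta_jf\|_\infty\|\Delta_{j'}\phi\|_{L^1}\le C\|f\|_{C^{-\kappa}}\|\phi\|_{W^{1,1}} .
\]
Let $\psi'_Q$ be the translate by $c_Q$ of a fixed function in $C_c^\infty$, chosen so that $\psi'_Q=1$ on $Q^*$. For $\phi$ supported in $\Omega'$, we sum over the boxes with $Q^*\cap\Omega'\ne\emptyset$:
\[
\Bigl|\int\cW\phi\Bigr|\le\sum_Q\Bigl|\int(\psi_Q\cW)(\psi'_Q\phi)\Bigr|\le C\delta_*\sum_Q\|\psi'_Q\phi\|_{W^{1,1}}\le C\delta_*\|\phi\|_{W^{1,1}} .
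\]
With Lemma~\ref{lem:prob}(i), this proves \eqref{eq:good} with $\delta=C\delta_*$. For $\delta_*$ small, Lemma~\ref{lem:comp2} gives [L1]--[L2] on the complement of $(\cU_\omega)_4$, with $C_0$ independent of $\delta_*$ and $\eta\le\eta_0$. Theorem~\ref{thm:transfer}, with $M_\circ=M=M_{\rm crit}$, and \eqref{eq:avoid} give (b) with $L_*=L_0+4$. Admissible cuts are again included once $\dd/2\ge L_*$.
\end{proof}

\appendix
\section{Probabilistic estimates}\label{app:proba}

This appendix proves Lemma~\ref{lem:prob}. We use the moment forms of the inequalities of Hoeffding \cite[Thm.~2.8]{BLM} and Hanson--Wright \cite[Thm.~1.1]{RV}, obtained by integrating their tail bounds. For independent centered couplings bounded by $\kappa_+$, real summable coefficients and $p\ge2$,
\begin{equation}\label{eq:moments}
\begin{gathered}
\Bigl\|\sum_ma_m\omega_m\Bigr\|_{L^p(\PP)}\le C\sqrt p\,\Bigl(\sum_ma_m^2\Bigr)^{1/2},\\
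\Bigl\|\sum_{m,n}a_{mn}(\omega_m\omega_n-\EE\omega_m\omega_n)\Bigr\|_{L^p(\PP)}\le Cp\,\Bigl(\sum_{m,n}a_{mn}^2\Bigr)^{1/2}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
\emph{Step 1: kernels and truncation.} Let $F_1$ be $Y$, $\tilde V_{\rm low}$, or a first derivative of one of them. Then $F_1=\tau(D)\tilde V$ for a symbol $\tau$ of order $-1$, whose kernel is real and bounded by $C_n|x|^{-1}\avg x^{-n}$ for every $n$ \cite[Ch.~VI, \S4]{Stein}. Convolving it with $\eps^{-1}w(\cdot/\eps-m)$ gives
\begin{equation}\label{eq:kernel}
F_1=\lambda\sum_m\omega_mf_m,\qquad|f_m(x)|\le\frac{C_n\,\eps\,\avg{x-\eps m}^{-n}}{\eps+|x-\eps m|}.
\end{equation}
We write $z_m$ for the vector-valued coefficients $f_m$ of $Z$. By \eqref{eq:kernel}, $|F_1|\le C/\eps$ for every configuration, and truncation changes $F_1$ on $Q^*$ by at most $C_n\eps^{-1}r^{-n}$. Since $\|\psi_Qf\|_{C^{-\kappa}}\le C\|f\|_{L^\infty(Q^*)}$, we obtain, for $n$ large and $\eps$ small,
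\begin{equation}\label{eq:trunc}
|\delta_Q-\delta_Q^{\rm tr}|+|N_Q-N_Q^{\rm tr}|\le C_n\eps^{-2}r^{-n}\le\eps .
\end{equation}
This proves (ii). We also have
\begin{equation}\label{eq:cov}
\sum_m|f_m(x)||f_m(x')|\le C\int_0^\infty\frac{\avg t^{-2}\,dt}{\eps+|x-x'|+t}\le C\log\Bigl(2+\frac1{\eps+|x-x'|}\Bigr).
\end{equation}
To see this, bound the sum by an integral over $y=\eps m$. By symmetry it suffices to consider $t=|x-y|\le|x'-y|$, where $|x'-y|\ge\frac13(t+|x-x'|)$.

\emph{Step 2: the mean.} The function $\EE|Z|_B^2=\lambda^2\,\EE\omega_0^2\sum_m|z_m|_B^2$ is $\eps\Z^2$-periodic. By \eqref{eq:cov} it is at most $C\lambda^2\log(1/\eps)\le C$. By Plancherel's theorem, its cell average is
\[
c_\eps=\frac{\lambda^2\,\EE\omega_0^2}{(2\pi)^2}\int\frac{(1-\chi_0(\xi))^2}{q(\xi)}\,\Bigl|\hat w\Bigl(\frac{\eps\xi}{2\pi}\Bigr)\Bigr|^2d\xi=c_0+O(\lambda^2),
\]
because in polar coordinates the radial integral is $\hat w(0)^2\log(1/\eps)+O(1)$. This proves (i).

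Let $\beta$ be the translate by $c_Q$ of a fixed real function in $C_c^\infty$. Let $k_j$ be the kernel of $\Delta_j$ and $\Lambda_{j,y}=\beta\,k_j(y-\cdot)$, so that $\Delta_j(\beta f)(y)=\int\Lambda_{j,y}f$. The Poincar\'e inequality on each cell of side $\eps$ gives
\[
\Bigl|\int\Lambda_{j,y}\bigl(\EE|Z|_B^2-c_\eps\bigr)\Bigr|\le C\min\bigl(\|\Lambda_{j,y}\|_{L^1},\,\eps\|\nabla\Lambda_{j,y}\|_{L^1}\bigr)\le C(\eps2^j)^\kappa .
\]
Hence $\|\beta(\EE|Z|_B^2-c_\eps)\|_{C^{-\kappa}}\le C\eps^\kappa$.

\emph{Step 3: the fluctuations.} Let $F_2=|Z|_B^2-\EE|Z|_B^2$. Apply \eqref{eq:moments} with $a_m=\lambda\int\Lambda_{j,y}f_m$ and $a_{mn}=\lambda^2\int\Lambda_{j,y}\,z_m\cdot Bz_n$, writing the squares of the coefficients as double integrals. The right side of \eqref{eq:cov} and its square are at most $C(1+|x-x'|^{-\kappa})$. So, for $d=1,2$,
\begin{align*}
\|\Delta_j(\beta F_d)(y)\|_{L^p(\PP)}&\le C(\sqrt p\,\lambda)^d\Bigl(\iint|\Lambda_{j,y}(x)\Lambda_{j,y}(x')|\,(1+|x-x'|^{-\kappa})\,dx\,dx'\Bigr)^{1/2}\\
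&\le C(\sqrt p\,\lambda)^d\,2^{j\kappa/2}\,\bigl((|\beta|*|k_j|)(y)\bigr)^{1/2},
\end{align*}
since the integral in $x'$ is at most $C2^{j\kappa}$ by scaling. The last factor is bounded in $L^p(dy)$, uniformly in $j$ and $p\ge2$. Bernstein's inequality gives $\|\Delta_jf\|_\infty\le C2^{2j/p}\|\Delta_jf\|_{L^p}$, with $C$ independent of $p$. For $p\ge8/\kappa$, summing over $j$ yields
\[
\bigl\|\,\|\beta F_d\|_{C^{-\kappa}}\bigr\|_{L^p(\PP)}\le C(\sqrt p\,\lambda)^d\sum_j2^{-j\kappa/4}\le C(\sqrt p\,\lambda)^d .
\]
This also controls the two sup norms in $\delta_Q$. Indeed, Bernstein's inequality gives $\|f\|_\infty\le C(\|f\|_{C^{-\kappa}}+\|\nabla f\|_{C^{-\kappa}})$, which we apply to $\beta Y$ and $\beta\tilde V_{\rm low}$ with $\beta=1$ on $Q^*$. With Step 2,
\[
\|\delta_Q\|_{L^p(\PP)}\le C\bigl(\sqrt p\,\lambda+p\lambda^2+\eps^\kappa\bigr).
\]
Take $p=c_*\delta_*^2/\lambda^2$, with $c_*$ a small constant. For $\eps$ small, $p\ge8/\kappa$ and the right side is at most $\delta_*/(4e)$. By Markov's inequality,
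\[
\PP(\delta_Q>\delta_*/4)\le e^{-p}=\eps^{c_*\delta_*^2/\ell}.
\]

\emph{Step 4: the gradient.} We have $\|\nabla Z\|_\infty\le C\|\nabla\tilde V\|_\infty\le C\eps^{-2}$. So $N_Q$ exceeds the maximum of $|Z|$ over an $\eps^2$-net of $Q^*$ by at most $C$. At each of the $O(\eps^{-4})$ points of the net, \eqref{eq:cov} and Hoeffding's inequality give $\PP(|Z(x)|>t)\le4e^{-ct^2}$. Hence, for $C_1\ge C_*$ with $C_*$ large and $\eps$ small,
\[
\PP\bigl(N_Q>\tfrac14C_1\sqrt{\log(1/\eps)}\bigr)\le C\eps^{-4+cC_*^2}\le C\eps .
\]
By \eqref{eq:trunc}, a bad box satisfies $\delta_Q>\delta_*/4$ or $N_Q>\frac14C_1\sqrt{\log(1/\eps)}$. This proves (iii).
\end{proof}

\end{document}
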